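\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\End}{\mathcal End}
\newcommand{\no}[1]{\par\medskip\noindent(#1)\ }
\newenvironment{stat}[1]{\par\medskip\noindent{\bf #1.--}\ \itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1}: }{\hfill$\blacksquare$\par\medskip}

\title{On the Brauer group of Enriques surfaces\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
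\begin{document}
\maketitle

\section{Introduction}

Let $S$ be an Enriques surface over an algebraically closed field $k$ of characteristic $p\ge0$. The group $\Br(S)$ is trivial when $K_S=0$, which happens only for $p=2$, and has order 2 otherwise ([CDL], Thm.~1.2.17). We therefore assume throughout that $K_S\ne0$. Let $b_S$ be the generator of $\Br(S)$ and $\pi:X\to S$ the canonical double covering. Which surfaces lose their Brauer class on $X$, and how do they sit in the moduli space?

For $k=\C$ the answer is due to Beauville [B]: he gives a criterion in terms of $\Pic(X)$, and deduces from Horikawa's period map that these surfaces fill up countably many hypersurfaces. Explicit families were then constructed in [HS] and [GS], the dependence on the involution was studied in [SV], and higher-dimensional analogues in [FRTV]. In positive characteristic the only result I know is that of Huryn and Newman [HN], who treat the 2-dimensional family of Lieberman surfaces for $p\neq2$.

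This note answers the question in every characteristic. Let $\M$ be the moduli stack of Enriques surfaces, and $\V\subset\M$ the locus where $b_S$ is split by the function field $k(X)$. For $p\ne2$, $X$ is a K3 surface with an involution $\sigma$, and $S\in\V$ simply means $\pi^*b_S=0$.

\begin{stat}{Theorem 1.1}
Assume $p\ne2$. Then $\pi^*b_S=0$ if and only if some $\lambda\in\Pic(X)$ satisfies $\sigma^*\lambda=-\lambda$ and $\lambda^2\equiv2\pmod4$. The locus $\V$ is the union of distinct irreducible hypersurfaces $\HH_3,\HH_5,\HH_7,\dots$, exactly one for each odd $n\ge3$. At the generic point of $\HH_n$, the anti-invariant part of $\Pic(X)$ is generated by a class of square $-2n$.
\end{stat}

In characteristic 2 the answer is quite different. The covering is inseparable, and $X$ is singular above the zeros of a 1-form $\eta$. In general there are twelve simple zeros, and each of them carries a residue (5.6).

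\begin{stat}{Theorem 1.2}
Assume $p=2$.

$(i)$ The class $\pi^*b_S\in\Br(X)$ is never zero.

$(ii)$ The locus $\V$ is the union of exactly two irreducible hypersurfaces.

$(iii)$ If $\eta$ has twelve simple zeros, $S$ belongs to $\V$ if and only if three or five of the twelve residues add up to zero.
\end{stat}

Condition $(iii)$ can be read on an elliptic fibration with twelve nodal fibres. With the supersingular fibre at infinity, it says that one of the double fibres lies over the sum of the positions of three or five nodal fibres (Proposition 6.4). Surfaces with degenerate $\eta$ are covered by Proposition 5.5 and Lemma 7.1. Finally, for every $p>0$, $\V$ is exactly the reduction of Beauville's locus (Corollary 8.3).

The criterion in Theorem 1.1 is an easy transfer of [B]. The irreducibility of $\HH_n$ for odd $p$ relies on a theorem of Madapusi [M3], which I cite from its arXiv version; it is used nowhere else. Most of the work concerns $p=2$.

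\begin{quote}\small
Several tools are borrowed. The exact sequence in the proof of 5.2 comes from inseparable descent [Y]. The pencil of quotients in 8.1 is due to Ekedahl, Hyland and Shepherd-Barron [EHS]; see also [S], [Mat]. The rigidity argument in 7.2 is Mukai's. Quaternion algebras on complex Enriques surfaces were studied by Reede [R].
\end{quote}

\section{The Brauer class in families}

\no{2.1} We put $\Br(Y)=H^2_{\text{\'et}}(Y,\mathbb G_m)$. For $Y$ regular and integral, this group injects into the Brauer group of the function field. Let $\mathcal Y$ be smooth, with geometrically integral fibres, over a complete discrete valuation ring $R$ with algebraically closed residue field. The local ring at the generic point of the closed fibre is a discrete valuation ring, and remains so after finite extensions of $R$. Hence \emph{a class in $\Br(\mathcal Y)$ which is generically nonzero on the closed fibre is generically nonzero on the geometric generic fibre}.

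\no{2.2} Write $\omega=\omega_S$. We have $H^1(\OO_S)=H^2(\OO_S)=H^0(\omega)=H^1(\omega)=0$, so line bundles on $S$ deform uniquely. The stack $\M$ is irreducible of dimension 10, with 0-dimensional stabilizers ([L]; [CDL], ch.~5).

We allow surfaces over algebraically closed extensions of $k$, and identify two of them if they define the same point of $\M$. The \emph{number of moduli} $d(S)$ is the least transcendence degree over $k$ of a field of definition of $S$; in a smooth chart of $\M$, $S$ occurs in codimension $10-d(S)$. Thus a proper specialization has fewer moduli, and only the \emph{generic} Enriques surface has 10. An \emph{irreducible hypersurface} is the set of specializations of a surface with 9 moduli. (Such a set is closed, since by the cone theorem of [BMS] an Enriques surface has finitely many polarizations of each degree up to automorphisms.)

\no{2.3} By a \emph{quaternion algebra} on $S$ we mean an Azumaya algebra $\A$ of degree 2 and class $b_S$; equivalently $\A=\End(\E)$, with $\E$ a $b_S$-twisted vector bundle of rank 2. Such algebras exist, because period equals index over $k(S)$ [dJS]. The generic fibre of $\A$ is a division algebra, so $H^0(\A)=k$ and $H^0(\A/\OO_S)=0$. Deformations of $\A$ are governed by $H^1(\A/\OO_S)$, with obstructions in $H^2(\A/\OO_S)=H^2(\A)$, which is dual to $H^0(\A\otimes\omega)$. We call $\A$ \emph{special} if $H^0(\A\otimes\omega)\ne0$.

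\begin{stat}{Lemma 2.4}
$S$ belongs to $\V$ if and only if it carries a special quaternion algebra $\A$. For such an algebra $h^2(\A/\OO_S)=1$.
\end{stat}
\begin{pf}
Recall that $\pi_*\OO_X=\OO_S\oplus\omega$, the product being given by a trivialization of $\omega^2$. Let $\varphi$ be a nonzero section of $\A\otimes\omega$. Then $\varphi^2$ is a nonzero constant, which we may take to be 1. So $\varphi$ defines an embedding of algebras $\pi_*\OO_X\to\A$, and $k(X)$ splits $b_S$. Multiplication by $\varphi$ identifies $H^0(\A)$ with $H^0(\A\otimes\omega)$.

Conversely, if $k(X)$ splits $b_S$, the normalization of $X$ carries a twisted reflexive sheaf of rank 1. Its direct image $\E$ on $S$ is locally free of rank 2, and $\End(\E)$ contains $\omega\subset\pi_*\OO_X$.
\end{pf}

\begin{stat}{Lemma 2.5}
The property $S\in\V$ is preserved by specialization, in equal or mixed characteristic.
\end{stat}
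\begin{pf}
Consider a family over a ring $R$ as in (2.1), whose closed fibre $S$ is not in $\V$. A quaternion algebra on $S$ is unobstructed by Lemma 2.4, so it extends to the family. Now apply (2.1) to the smooth locus of the canonical covering of the family.
\end{pf}

\section{\'Etale coverings}

\no{3.1} In \S\S3--4 we assume $p\ne2$, and write $\Pic(X)^-$ for the anti-invariant part of $\Pic(X)$. Let $H$ be the hyperbolic plane, with basis $(e,f)$. Put $E=H\oplus(-E_8)$ and $\Lambda=E\oplus E\oplus H$. Let $\delta:E\to\Lambda$ be the diagonal map and $\rho$ the involution $(\alpha,\alpha',\beta)\mapsto(\alpha',\alpha,-\beta)$.

For $k=\C$ there is an isometry $H^2(X,\Z)\cong\Lambda$ which takes $\sigma^*$ to $\rho$ and $\pi^*\Pic(S)$ to $\delta(E)$; the image of $H^2(S,\Z/2)$ in $\Lambda/2\Lambda$ is then generated by $\delta(E)$ and $\varepsilon=(0,0,e+f)$ ([B], (5.1) and Prop.~5.3). In general $S$ lifts to characteristic 0 with its Picard group [L]. By smooth base change, the same description holds with an isometry $H^2(X,\Z_2(1))\cong\Lambda\otimes\Z_2$.

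\begin{stat}{Proposition 3.2}
We have $\pi^*b_S=0$ if and only if some $\lambda\in\Pic(X)^-$ has $\lambda^2\equiv2\pmod4$.
\end{stat}
\begin{pf}
By the Kummer sequence, $\pi^*b_S=0$ means that $\varepsilon$ is the class mod.\ 2 of a line bundle. Suppose that $L=(2\alpha,2\alpha',\beta)$ is such a line bundle. Since $L+\sigma^*L\in\pi^*\Pic(S)$, we have $\alpha+\alpha'\in E$. Then $\lambda=L-\delta(\alpha+\alpha')$ is in $\Pic(X)^-$, and $\lambda^2\equiv\beta^2\equiv2\pmod4$. Conversely, if $\lambda=(\alpha,-\alpha,\beta)$ has square $\equiv2\pmod 4$, then $\beta\equiv e+f$ and $\lambda\equiv\delta(\alpha)+\varepsilon\pmod2$.
\end{pf}

\section{The vanishing locus for $p\ne2$}

\begin{stat}{Lemma 4.1}
Let $\lambda$ be a primitive element of $\Pic(X)^-$.

$(i)$ If $d(S)\ge9$, then $d(S)=9$ and $\Pic(X)^-=\Z\lambda$.

$(ii)$ The pair $(S,\lambda)$ is a specialization of a pair with $9$ moduli. If $p>0$, it lifts to characteristic $0$.
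\end{stat}
\begin{pf}
The automorphism scheme of $X$ is unramified, so $X$ has as many moduli as $S$. Suppose $X$ is supersingular. It has Picard number 22 [M1], and its Artin invariant is at most 6 because $\delta(E)$ is unimodular at $p$. So it has at most 5 moduli [O]. Otherwise $\Pic(X)\otimes k$ injects into $H^1(\Omega^1_X)$ ([GK], Prop.~10.3 for $p>0$), so that $d(S)\le20-\operatorname{rk}\Pic(X)=10-\operatorname{rk}\Pic(X)^-$. This proves $(i)$.

The deformation space of $S$ is smooth of dimension 10, over $W(k)$ if $p>0$. The locus where $\lambda$ extends is given by one equation [D]. By $(i)$ this equation does not vanish identically over $k$, whence $(ii)$.
\end{pf}

We say that $S$ is \emph{of type $n$} if $d(S)=9$ and $\Pic(X)^-$ is generated by a class of square $-2n$.

\begin{stat}{Proposition 4.2}
For each odd $n\ge3$ there is exactly one surface of type $n$.
\end{stat}
\begin{pf}
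\emph{Existence.} By Lemma 4.1 it suffices to find one surface with a primitive $\lambda\in\Pic(X)^-$ of square $-2n$. We take one of the Lieberman surfaces of [HN], \S2. Choose an isogeny of elliptic curves $\psi:C_1\to C_2$ of degree $2n-2$, with $\ker\psi\cap C_1[2]=\{0,a\}$, $a\ne0$; for instance, compose a cyclic isogeny of 2-power degree with isogenies of odd prime degree. Pick $a'\in C_1[2]\smallsetminus\{0,a\}$ and put $b=\psi(a')$. Let $X$ be the Kummer surface of $C_1\times C_2$, with the free involution $\sigma$ induced by $(x,y)\mapsto(x+a,b-y)$.

Let $R_q$ be the exceptional curve over a 2-torsion point $q$, and $\kappa:\operatorname{NS}(C_1\times C_2)\to\Pic(X)$ the natural map, which doubles the intersection form. Let $\Gamma$ be the graph of $\psi$ and $\Gamma_0=C_1\times0$. The class $\mu=\Gamma-\Gamma_0-(2n-2)(0\times C_2)$ is anti-invariant, of square $-(4n-4)$. The class $\kappa(\Gamma)-\sum_{q\in\Gamma}R_q$ is twice the class of the image of $\Gamma$ in $X$, and likewise for $\Gamma_0$. Hence
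$$\lambda=\tfrac12\bigl(\kappa(\mu)+R_{(a',0)}+R_{(a'+a,0)}-R_{(a',b)}-R_{(a'+a,b)}\bigr)$$
belongs to $\Pic(X)$. It is anti-invariant, has square $-2n$, and is primitive since $\lambda\cdot R_{(a',0)}=-1$.

\smallskip
\emph{Uniqueness for $p=0$.} We may assume $k=\C$. The anti-invariant lattice $\Lambda^-$ is $H\oplus E(2)$. Following Allcock [A], divide its form by 2, and let $I$ be the sublattice spanned by $e\pm f$ and $E$. It is odd unimodular of signature $(2,10)$. The dual of its even sublattice is $\Lambda^-$, so $O(I)\subset O(\Lambda^-)$. A primitive vector of $\Lambda^-$ of square $-2n$ lies in $I$, where it has odd square $-n$; it is therefore not characteristic. By Wall's theorem [W], primitive non-characteristic vectors of $I$ with a given square form one orbit. So all our vectors are equivalent to $\lambda_n=e-nf$.

The period domain of $\lambda_n^\perp$ has two components, exchanged by the isometry $1_H\oplus(-1)_{E(2)}$. A smooth rational curve on $S$ gives a class of square $-4$ in $\Pic(X)^-$, so a surface of type $n$ contains no such curve. Remove from the period domain of $\lambda_n^\perp$ the locally finite union of the hyperplanes orthogonal to vectors of square $-2$ or $-4$. By Horikawa's theory ([BHPV], ch.~VIII), we obtain a connected smooth family of pairs $(S,\lambda)$, without smooth rational curves, which contains every pair with $\Pic(X)^-=\Z\lambda$ and $\lambda^2=-2n$. Uniqueness follows.

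\smallskip
\emph{Uniqueness for $p>2$.} Let $V$ be an even lattice of signature $(m,2)$, unimodular at $p$. Denote by $\mathscr S(V)$ the integral model over $\Z_{(p)}$ of its GSpin Shimura variety, with a level structure prime to $p$. Each geometric point carries a positive definite lattice of special endomorphisms. We use the following results.

a) A finite \'etale covering $\mathcal K$ of the moduli stack of K3 surfaces with a polarization $h$ of degree 4 is open in a model $\mathscr S(V)$ with $m=19$. The special endomorphisms are identified, up to the sign of the form, with $h^\perp\subset\Pic$, compatibly with specialization ([M1], \S5).

b) Let $N$ be positive definite and unimodular at $p$. The space of points of $\mathscr S(V)$ with an embedding of $N$ into the special endomorphisms is a disjoint union of models $\mathscr S(V')$, with $\operatorname{rk}V'=\operatorname{rk}V-\operatorname{rk}N$. The special endomorphisms for $V'$ are those orthogonal to $N$ ([M2], [HM]).

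c) Assume $m\ge6$. Let $\mathcal Z\to\mathscr S(V)$ be the space of primitive special endomorphisms of given square, with nonzero de Rham class. Its geometric closed fibre is normal of dimension $m-1$, and specialization gives a bijection between the connected components of its two geometric fibres (the main theorem of [M3], in rank one).

Let $(S,\lambda)$ and $(S',\lambda')$ be of type $n$; we may assume that all fields are countable. Lift both pairs to characteristic 0, view the lifts over $\C$, and join them by a path in the family above. Let $h$ be the pull-back of a class of square 2 in the positive cone of $S$; it is ample, since $S$ has no smooth rational curve. Let $N$ be the orthogonal of $h$ in $\pi^*\Pic(S)$, with the sign changed. It has rank 9, and its discriminant is a power of 2. Choose a point of $\mathcal K$ above $(X,h)$.

These data extend to the lift of $S$, can be carried along the path, and then specialize to $S'$. The de Rham classes of $\lambda$ and $\lambda'$ are nonzero by the proof of Lemma 4.1. Using a) and b), we obtain two points of the closed fibre of a space $\mathcal Z$ with $m=10$, which are specializations of points of one geometric component of the generic fibre. By c) they lie on the same irreducible component, of dimension 9, and both are its generic point. Hence there is an isomorphism $X\cong X'$ preserving $h$ and $N$. It identifies the actions of the two involutions on cohomology, and therefore the involutions themselves ([H], ch.~15). Thus $S=S'$.
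\end{pf}

\begin{pf}[Proof of Theorem 1.1]
Let $\HH_n$ be the set of specializations of the surface of type $n$. These hypersurfaces are distinct, and lie in $\V$ by Proposition 3.2 and Lemma 2.5. Conversely, let $S\in\V$ and take $\lambda$ as in Proposition 3.2; we may assume it is primitive. It is orthogonal to an ample class, so $\lambda^2<0$, and $\lambda^2\neq-2$ by Riemann--Roch. Thus $\lambda^2=-2n$ with $n\ge3$ odd, and $S\in\HH_n$ by Lemma 4.1.
\end{pf}

\section{Brauer groups and inseparable coverings}

\no{5.1} From now on $p=2$. We identify the \'etale sites of $X$ and $S$. Fix a trivialization $\Theta$ of $\omega^2$. If $t$ is a local generator of $\omega$ and $f=t^2/\Theta$, then $\OO_X=\OO_S\oplus\omega=\OO_S[t]/(t^2-f)$. The forms $\dlog f$ glue to a form $\eta$, which spans $H^0(\Omega^1_S)$, and $X$ is singular exactly above the zeros of $\eta$ ([CDL], ch.~1). There are two cases.

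\begin{itemize}
\item If $\eta$ has finitely many zeros, $X$ is normal and has only rational double points ([Mat], \S1.2).
\item Otherwise, let $\bar X$ be the normalization of $X$. We have $\OO_{\bar X}/\OO_S=\omega(B)$ for a divisor $B>0$, and the divisorial part of the zeros of $\eta$ is $2B$. Moreover $B^2=-2$, and the singularities of $\bar X$ are four points $A_1$ or one point $D_4$ [ES].
\end{itemize}

A vector field $\xi$ on $X$ gives a homomorphism $\OO_X^*\to\OO_X$, $w\mapsto\xi(w)/w$. We denote by
$$\xi_*:\Br(X)\longrightarrow H^2(X,\OO_X)=H^2(S,\omega)=k$$
the induced map; it depends linearly on $\xi$. The projection $D$ of $\OO_X$ onto $\omega$ is a vector field, with $D^2=D$.

\begin{stat}{Proposition 5.2}
The map $\pi^*$ induces an isomorphism $\Num(S)\cong\Pic(X)$, and the sequence
$$0\to\Br(S)\xrightarrow{\ \pi^*\ }\Br(X)\xrightarrow{\ D_*\ }k$$
is exact. In particular Theorem $1.2\,(i)$ holds.
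\end{stat}
\begin{pf}
For $g\in\OO_X$ put $\Phi(g)=g^2+g+Dg\in\OO_S$. The map $\Phi$ is additive, and surjective in the \'etale topology. We claim that $w\mapsto Dw/w$ identifies $\OO_X^*/\OO_S^*$ with $G=\ker\Phi$. Its kernel is $\OO_S^*$, and $\Phi(Dw/w)=0$ because $D^2=D$. If $\Phi(g)=0$, both $w=1+g$ and $w=tg$ satisfy $Dw=gw$, and locally one of them is a unit. This proves the claim.

On global sections $\Phi$ is the map $c\mapsto c^2+c$ of $k$. Since $H^1(\OO_X)=H^1(\OO_S)=H^2(\OO_S)=0$, we get $H^0(G)=\Z/2$, $H^1(G)=0$ and $H^2(G)=H^2(\OO_X)$. The Proposition now follows from the cohomology sequence of $1\to\OO_S^*\to\OO_X^*\to G\to0$, as $\pi^*\omega$ is trivial.
\end{pf}

The class $\pi^*b_S$ is detected by a second vector field.

\begin{stat}{Lemma 5.3}
$(i)$ The derivation $a\mapsto da\wedge\eta$ from $\OO_S$ to $\omega$ extends to a vector field $D'$ on $X$ with $D'(\omega)\subset\OO_S$. It satisfies $[D,D']=D'$.

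$(ii)$ We have $D'_*(\pi^*b_S)\ne0$.

$(iii)$ If $X$ is normal, $D'^2=0$ and $(D,D')$ is a basis of $H^0(X,T_X)$.
\end{stat}
\begin{pf}
$(i)$ Since $df\wedge\eta=0$, we may choose $D't\in\OO_S$ arbitrarily. The local extensions thus form a torsor under $\omega^{-1}$, and $H^1(\omega^{-1})=0$. The relation holds because $D'$ exchanges the two eigenspaces of $D$.

$(ii)$ We have $D'_*(\pi^*b_S)=\dlog(b_S)\wedge\eta$, with $\dlog(b_S)\in H^2(\Omega^1_S)$. As $\eta$ spans $H^0(\Omega^1_S)$, by Serre duality it suffices to show that $\dlog(b_S)\ne0$. Let $C$ be the Cartier operator, and $Z^i$, $B^i$ the sheaves of closed and exact $i$-forms. We use the exact sequences of \'etale sheaves ([I], ch.~0)
$$1\to\OO_S^*\xrightarrow{2}\OO_S^*\xrightarrow{\dlog}\nu\to0,\qquad 0\to\nu\to Z^1\xrightarrow{1-C}\Omega^1\to0,$$
$$0\to Z^1\to\Omega^1\to B^2\to0,\qquad 0\to B^2\to\omega\xrightarrow{C}\omega\to0 .$$
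The last one gives $H^0(B^2)=H^1(B^2)=0$. Hence $H^i(Z^1)\to H^i(\Omega^1)$ is bijective for $i=1$ and injective for $i=2$. On $H^1$, the map $1-C$ is then the difference of a linear isomorphism and a $p^{-1}$-linear map, so it is surjective. We obtain injections
$$\Br(S)=\Br(S)/2\hookrightarrow H^2(\nu)\hookrightarrow H^2(Z^1)\hookrightarrow H^2(\Omega^1).$$

$(iii)$ The fields $D,D'$ form a frame on the smooth locus of $X$, hence a basis of $H^0(T_X)$ by normality. So $D'^2=aD+a'D'$ with $a,a'\in k$. Since $D'^2$ preserves $\OO_S$, we have $a'=0$. Since it commutes with $D'$, we have $a=0$.
\end{pf}

\no{5.4} Assume $X$ normal. Let $\Sigma$ be the direct sum of the class groups of the henselian local rings of $X$ at its singular points. This group is finite, and unchanged by extension of $k$: each summand is the discriminant group of the corresponding root lattice. It is also the group $H^2_{\operatorname{Sing}X}(X,\mathbb G_m)$, so we have an exact sequence
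$$0\to\Pic(X)\to\Cl(X)\to\Sigma\xrightarrow{\ \partial\ }\Br(X)\to\Br(k(X)).$$
For $\ell\in\Sigma$ we put $c(\ell)=D_*\partial\ell$ and $c'(\ell)=D'_*\partial\ell$.

\begin{stat}{Proposition 5.5}
Assume $X$ normal. Then $S\in\V$ if and only if some $\ell\in\Sigma$ satisfies $c(\ell)=0$ and $c'(\ell)\ne0$.
\end{stat}
\begin{pf}
We have $S\in\V$ if and only if $\pi^*b_S\in\partial(\Sigma)$. By 5.2 and 5.3, $\pi^*b_S$ is the only class in $\Br(X)$ which is killed by $D_*$ and not by $D'_*$.
\end{pf}

\no{5.6} Let $z$ be a simple zero of $\eta$. In local coordinates write $\Theta=\theta\,(dx\wedge dy)^2$. The Jacobian determinant of $\eta$ at $z$ is $(f_{xy}/f)^2$, and we put
$$\gamma_z=\frac{\theta f^2}{f_{xy}^2}(z)\in k^* .$$
This is the Grothendieck residue of $\Theta\in H^0(\omega\otimes\det\Omega^1_S)$ with respect to $\eta$; it does not depend on the coordinates. If all zeros are simple, there are $c_2(S)=12$ of them, and $\sum\gamma_z=0$ by the residue theorem.

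\begin{stat}{Corollary 5.7}
Suppose that $\eta$ has twelve simple zeros. Then $S\in\V$ if and only if $\sum_{z\in I}\gamma_z=0$ for some set of zeros $I$ of odd cardinality.
\end{stat}

The cases $|I|=1,11$ are impossible, and $I$ may be replaced by its complement. So this is Theorem $1.2\,(iii)$.

\medskip
\begin{pf}
Near a zero $z$, write $f=f_0^2+f_1^2x+f_2^2y+f_3^2xy$. The functions $f_1,f_2$ vanish at $z$, and $f_3$ is a unit. Since
$$f=(f_0+f_1f_2/f_3)^2+(f_3^2x+f_2^2)(y+f_1^2/f_3^2),$$
we can change $t,x,y$ so that $f=1+xy$. Write $t=g\,dx\wedge dy$; then $\gamma_z=g(z)^2$.

The surface $X$ has equation $(1+t)^2=xy$, and $t=1$ at its singular point. The local class group has order 2. Its generator $\ell_z$ is given by the cocycle $1+t$ for the covering $\{x\ne0\}$, $\{y\ne0\}$ of the punctured spectrum. For a vector field $\xi$, the element $\xi_*\partial\ell_z$ is therefore the image of the local cohomology class of
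$$\frac{\xi(t)}{1+t}=\frac{\xi(t)(1+t)}{xy},$$
that is, the residue of the component of this fraction in $\omega$. Writing $\xi(t)=a+bt$ with $a,b\in\OO_S$, this residue is $(a+b)(z)\,g(z)$. For $\xi=D$ we find $c(\ell_z)=g(z)=\sqrt{\gamma_z}$.

Next, $D'x=x\tau$ with $\tau=t/(fg)$. The relation $D'^2x=0$ gives $D'\tau=\tau^2$. Evaluate this at the singular point, where $D'(\OO_S)$ vanishes: we get $(D't)(z)=1/g(z)$, so $c'(\ell_z)=1$.

For $\ell=\sum_{z\in I}\ell_z$ we thus have $c(\ell)^2=\sum_I\gamma_z$ and $c'(\ell)=|I|\bmod2$. We conclude by Proposition 5.5.
\end{pf}

\section{Elliptic fibrations}

\no{6.1} Let $J\to\PP^1$ be a rational elliptic surface with twelve nodal fibres. The coefficient $a_1$ of its Weierstrass equation is a nonzero section of $\OO(1)$, vanishing at the unique supersingular fibre. Choose the coordinate $u$ on $\PP^1$ so that this fibre is at infinity. The equation becomes
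$$y^2+xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in k[u],\ \deg a_i\le i,\ \deg a_3=3 .$$
Let $u_1,\dots,u_{12}$ be the positions of the nodal fibres. For $I\subset\{1,\dots,12\}$ put $u_I=\sum_{i\in I}u_i$.

\begin{stat}{Lemma 6.2}
The surfaces $J$, with an ordering of their nodal fibres, form an irreducible family. On this family, $u_I=u_{I'}$ holds identically if and only if $I'$ is equal to $I$ or to its complement.
\end{stat}
\begin{pf}
Let $\alpha$ be the leading coefficient of $a_3$. The discriminant is
$$\Delta=a_3^4+a_3^3+a_2a_3^2+a_3a_4+a_4^2+a_6=\alpha^4u^{12}+\alpha^3u^9+(\text{terms of degree}\le8).$$
So the elementary symmetric functions of the $u_i$ satisfy $e_1=e_2=0$ and $e_3=1/\alpha$. For fixed $a_3$ and $a_4$, the expression $a_2a_3^2+a_6$ runs through all polynomials of degree $\le8$. Hence the space of equations with ordered roots is an affine bundle over an open subset of $Q=\{e_1=e_2=0\}\subset\mathbb A^{12}$. In the hyperplane $e_1=0$ the polar form of $e_2$ has rank 10, so $Q$ is an irreducible quadric which spans this hyperplane.
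\end{pf}

On an Enriques surface with $K_S\neq0$, a genus one fibration has two double fibres; they are tame, and either smooth ordinary or of additive type ([CDL], \S4.10). If the Jacobian is $J$, they therefore lie over two distinct points $v_1,v_2$ of $\mathbb A^1\smallsetminus\{u_i\}$. Write them $2F_1$ and $2F_2$. Since $K_S=F_1-F_2$, the field $k(X)$ is $k(S)\bigl(\sqrt{(u+v_1)/(u+v_2)}\bigr)=k(S)(\sqrt u)$.

\begin{stat}{Lemma 6.3}
For each such $(J,v_1,v_2)$ there is a unique Enriques surface $S(J,v_1,v_2)$ with a fibration with Jacobian $J$ and double fibres over $v_1,v_2$.
\end{stat}
\begin{pf}
Since $J$ is rational, its torsors are classified by their local invariants, which are arbitrary ([CDL], ch.~4). Let $R=k[[\tau]]$ be the completed local ring at $v_i$, and $K$ its fraction field. Over $R$ the kernel of Frobenius in $J$ is $\mu_2$. The quotient of $J\times_RR[\sqrt\tau]$ by the diagonal action of $\mu_2$ is a torsor with a tame double fibre. These two local invariants give a surface with $\chi(\OO)=1$ and canonical class $F_1-F_2$, hence an Enriques surface.

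Conversely, for an Enriques surface $\omega|_{F_i}$ is nontrivial, so the fibre $\pi^{-1}(F_i)$ of $X$ over the $\sqrt u$-line is reduced. The local torsor is therefore split by $K(\sqrt\tau)$, and comes from $H^1_{\rm fl}(K,\mu_2)=K^*/K^{*2}$. Units give the trivial torsor, since $H^1(R,J)=0$. So only one nonzero local invariant is possible.
\end{pf}

The general rational elliptic surface has 8 moduli, and the fibrations of $S$ are defined over any algebraically closed field of definition of $S$. Thus $S(J,v_1,v_2)$ has as many moduli as $(J,v_1,v_2)$. For generic data it is the generic Enriques surface.

\begin{stat}{Proposition 6.4}
On $S=S(J,v_1,v_2)$ the form $\eta$ has twelve simple zeros, at the nodes of the fibres. For a suitable choice of $\Theta$, the residues are
$$\gamma_i=\frac{(u_i+v_1)(u_i+v_2)}{(v_1+v_2)^2}.$$
Consequently $S\in\V$ if and only if $v_1$ or $v_2$ is equal to $u_I$ for some $I$ with $3$ or $5$ elements.
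\end{stat}
\begin{pf}
Put $P=(u+v_1)(u+v_2)$. Then $\eta=(v_1+v_2)\,du/P$. The divisorial zeros of $\eta$ are vertical and all fibres are irreducible; since $B^2=0$ is excluded by (5.1), there are none. The twelve nodes are simple zeros, hence all the zeros.

On $J$ the form $\Omega=du\wedge\dlog(x+a_3)$ has divisor $-F_\infty$, where $F_\infty$ is the fibre at infinity. It is invariant under translations, so it defines a rational 2-form $\Omega$ on the torsor $S$. Away from $v_1,v_2$, the pairs $(S,\Omega)$ and $(J,\Omega)$ are isomorphic \'etale-locally over $\PP^1$. So on $S$ we have $\operatorname{div}\Omega=-F_\infty+m_1F_1+m_2F_2$, with $m_1+m_2=2$. The form $\Omega/(u+v_i)$ is logarithmic on $J$, so it is fixed by the Cartier operator, on $S$ as well as on $J$. Such a form has at most simple poles. Thus $m_i\ge1$, so $m_1=m_2=1$, and we can take $\Theta=\Omega^2/P$.

Let $F(x,y,u)=0$ be the Weierstrass equation. At a node $x,y$ are local coordinates, and $\Omega=dx\wedge dy/F_u$. Since $F_{xy}=1$, we have $u_{xy}=1/F_u$ at that point. This gives $\theta=1/(PF_u^2)$ and $f_{xy}/f=(v_1+v_2)/(PF_u)$, whence the value of $\gamma_i$. Finally, for $|I|$ odd,
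$$\sum_{i\in I}(u_i+v_1)(u_i+v_2)=(u_I+v_1)(u_I+v_2),$$
and Corollary 5.7 applies.
\end{pf}

\section{More quaternion algebras}

We must still show that $\V$ has no component among the degenerate surfaces.

\begin{stat}{Lemma 7.1}
Suppose that $X$ is not normal.

$(i)$ $S$ belongs to $\V$, and carries a special quaternion algebra $\A$ with $c_2(\A)\le3$.

$(ii)$ We have $d(S)\le6$.
\end{stat}
\begin{pf}
Let $\bar\pi:\bar X\to S$ be the projection and $Y$ the minimal resolution of $\bar X$. We have $K_{\bar X}=-\bar\pi^*B$ and $b_1(Y)=0$. So $Y$ is rational, $\Br(Y)=0$, and $S\in\V$.

$(i)$ Let $N\subset\Pic(Y)$ be the lattice $4A_1$ or $D_4$ spanned by the exceptional curves. Its saturation $\bar N$ is orthogonal to $K_Y$, hence even. So $\bar N=N$, except that for $4A_1$ it may also contain half the sum of the four curves. Since $\Pic(Y)$ is unimodular, its image in $N^*/N$, the sum of the local class groups, is the orthogonal of $\bar N/N$. This image is everything for $D_4$, and contains all elements of even weight for $4A_1$. We can therefore choose a twisted reflexive sheaf of rank 1 on $\bar X$ which is locally free outside at most one point, of type $A_1$. Let $\E$ be its direct image, and $\A=\End(\E)$; this algebra is special.

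Let $\A^0\subset\A$ be the kernel of the trace. It contains $\OO_S$, and the rank 2 bundle $\mathcal W=\A^0/\OO_S$ has the same Chern classes as $\A$. Locally $\OO_{\bar X}=\OO_S[s]/(s^2-g)$, and $s$ acts on $\E$ by a matrix $\left(\begin{smallmatrix}a&b\\c&a\end{smallmatrix}\right)$ with $g=a^2+bc$. We get a map $\omega(B)=\OO_{\bar X}/\OO_S\to\mathcal W$, whose zero scheme $Z$ is given by $b=c=0$. It is empty where our sheaf is locally free. Since $dg=b\,dc+c\,db$, and $dg$ has a simple zero at a point $A_1$, $Z$ has length at most 1. Thus $c_2(\A)=\operatorname{length}(Z)-B^2\le3$.

$(ii)$ For a Weil divisor $\Gamma$ on $\bar X$, the number $\Gamma^2=\frac12(\bar\pi_*\Gamma)^2$ is an integer. Run the minimal model program on $\bar X$. A curve $\Gamma$ contracted at the first step lifts to a $(-1)$-curve on $Y$. So $-1\le\Gamma^2<0$, with $\Gamma^2=-1$ only if $\Gamma$ avoids the singular points. By integrality it does avoid them, and the same argument applies at each step.

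The program cannot end with a surface of Picard number 1. Indeed its resolution would have Picard number 5 and $K^2=5$, so that $K^\perp$, of discriminant 5, would contain $4A_1$ or $D_4$ with finite index. Hence $\bar X$ is fibred in rational curves. Their images in $S$ are pairwise disjoint, so they are the fibres of a quasi-elliptic fibration. By [KS], Thm.~1.1, $S$ is then birational to
$$y^2+t^2a_1y=tx^4+t^3a_0x^2+t^3a_2x+t^3(1+t)^4,\qquad a_i\in k[t],\ \deg a_i\le i,$$
and this equation has six parameters.
\end{pf}

\begin{stat}{Lemma 7.2}
Up to isomorphism, $S$ carries finitely many quaternion algebras with a given $c_2\le3$. If $X$ is normal, it carries finitely many special quaternion algebras.
\end{stat}
\begin{pf}
Let $\E,\E'$ be twisted bundles of rank 2 whose endomorphism algebras have the same $c_2\le3$. Suppose that the line bundle $\det\E'\otimes\det\E^{-1}$ is divisible by 2 in $\Num(S)$. After tensoring $\E'$ with a line bundle, it is numerically trivial, and $\chi(\E,\E')=4-c_2>0$. By Serre duality there is a nonzero map $\E\to\E'$ or $\E'\to\E\otimes\omega$. It is generically bijective, since $b_S\ne0$. Its determinant is a nonzero section of a numerically trivial bundle, so it is an isomorphism. Hence $\End(\E)\cong\End(\E')$, and there are at most $2^{10}$ algebras.

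Now assume $X$ normal. If $\End(\E)$ is special, the proof of Lemma 2.4 makes $\E$ a twisted reflexive $\OO_X$-module of rank 1. Two such modules differ by an element of $\Cl(X)$. Tensoring with $\Pic(X)=\pi^*\Pic(S)$ does not change $\End(\E)$, and $\Cl(X)/\Pic(X)\subset\Sigma$ is finite.
\end{pf}

\begin{stat}{Proposition 7.3}
Every $S\in\V$ is a specialization of a surface $S'\in\V$ with $d(S')\ge9$.
\end{stat}
\begin{pf}
Choose a special algebra $\A$ on $S$, with $c_2(\A)\le3$ if $X$ is not normal. Let $T$ be a smooth chart of $\M$ around $S$; if $X$ is normal, shrink $T$ so that all the coverings are normal. Consider the algebraic stack over $T$ of Azumaya algebras of degree 2 on the fibres, and put $m=h^1(\A/\OO_S)$. Since $h^0(\A/\OO_S)=0$ and $h^2(\A/\OO_S)=1$, its completion at $\A$ is defined by one equation in $m$ variables over the completion of $T$.

Near $\A$, the cohomology of the universal algebra modulo $\OO$ is computed by a complex $\OO^m\to\OO$ in degrees 1 and 2. So the non-vanishing of $H^2$ is expressed by $m$ further equations. Let $\mathcal D$ be a component through $\A$ of the resulting locus; then $\dim\mathcal D\ge\dim T-1$.

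Let $(S',\A')$ be the geometric generic point of $\mathcal D$. By (2.1) the class of $\A'$ is nonzero. So $\A'$ is a special quaternion algebra, and $S'\in\V$. By Lemma 7.2 the map $\mathcal D\to T$ is generically quasi-finite, so its image has codimension at most 1.
\end{pf}

\section{The vanishing locus for $p=2$}

\begin{stat}{Lemma 8.1}
Let $S\in\V$ with $d(S)\ge9$. Then $d(S)=9$, and $S$ has an elliptic fibration whose Jacobian is the generic rational elliptic surface.
\end{stat}
\begin{pf}
By Lemma 7.1, $X$ is normal. By Lemma 5.3, the field $D_s=D+sD'$ satisfies $D_s^2=D_s$, so it defines an action of $\mu_2$ on $X\times\mathbb A^1$. The quotient is a flat family $(S_s)$ with $S_0=S$. Near $s=0$ the action is free and the fibres are smooth. So $S_s$ is an Enriques surface with canonical covering $X$, for which $D_s$ plays the role of $D$. Let $S^\sharp$ be the geometric generic fibre.

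Suppose $S^\sharp\in\V$. By Proposition 5.5 there is $\ell\in\Sigma$ with $c(\ell)+s\,c'(\ell)=0$, and such that $\xi_*\partial\ell\ne0$ for some vector field $\xi$. But $s$ is transcendental over the field containing $c(\ell)$ and $c'(\ell)$, so both vanish. This is a contradiction, since $D,D'$ span $H^0(T_X)$. Hence $S$ is a proper specialization of $S^\sharp$. It follows that $d(S)=9$ and that $S^\sharp$ is the generic Enriques surface.

By \S6, $S^\sharp$ has an elliptic fibration with generic Jacobian. Proposition 5.2 gives identifications $\Num(S)=\Pic(X)=\Num(S^\sharp)$, which respect nef classes. So this fibration corresponds to a genus one fibration of $S$, and their half-fibres pull back to the same pencil on $X$. The generic fibre of that pencil is birational to the base change by $k(u)\subset k(\sqrt u)$ of the generic fibre of either fibration. Thus the fibration of $S$ is elliptic, and the two Jacobians become isomorphic over $k(\sqrt u)$. The scheme of isomorphisms between two elliptic curves is unramified, so they are isomorphic over $k(u)$.
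\end{pf}

\no{8.2} \begin{pf}[Proof of Theorem $1.2\,(ii)$]
Let $n=3$ or $5$ and $I=\{1,\dots,n\}$. Take for $J$ the generic member of the ordered family of Lemma 6.2, and for $v$ a further independent parameter. By that Lemma $u_I$ differs from all the $u_i$, so we can form
$$S_n=S(J,u_I,v).$$
This surface has 9 moduli, and lies in $\V$ by Proposition 6.4. The only odd sets of zeros of $\eta$ with vanishing sum of residues are $I$ and its complement, so $S_3\ne S_5$. By Lemma 2.5, the two corresponding hypersurfaces are contained in $\V$.

Conversely, by Proposition 7.3 it is enough to show that a surface $S\in\V$ with $d(S)\ge9$ is $S_3$ or $S_5$. By Lemmas 8.1 and 6.3 we have $d(S)=9$ and $S=S(J,v_1,v_2)$, with $J$ generic. By Proposition 6.4, after renumbering the $u_i$ and the $v_j$, we have $v_1=u_I$ with $I=\{1,\dots,n\}$ and $n=3$ or $5$. The ordered family is irreducible, so the renumbered $J$ is still its generic member. Since $S$ has 9 moduli and $J$ has 8, $v_2$ is an independent parameter. Thus $S=S_n$.
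\end{pf}

\begin{stat}{Corollary 8.3}
Let $p>0$ be arbitrary. An Enriques surface belongs to $\V$ if and only if it is the reduction of an Enriques surface in characteristic $0$ with $\pi^*b=0$.
\end{stat}
\begin{pf}
The condition is sufficient by Lemma 2.5. For odd $p$ it is necessary by Proposition 3.2 and Lemma 4.1.

For $p=2$, repeat the proof of Proposition 7.3 with a chart $\widetilde T$ over $W(k)$, with closed fibre $T$. Since $\chi(T_S)=-10=-\dim\M$, obstruction theory gives $\dim\widetilde T=\dim T+1$. So the locus of special algebras has dimension at least $\dim T$ at $\A$. By Lemma 7.2 and Theorem $1.2\,(ii)$, its closed fibre has dimension at most $\dim T-1$ there. Hence the pair $(S,\A)$ lifts to characteristic 0 with $\A$ remaining special. The lifted algebra has a nonzero class by (2.1), and we conclude by Lemma 2.4.
\end{pf}

\end{document}
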